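# One Matching Hides Another: A Short Proof of the Multi-Pass Streaming Lower Bound for Matching Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose there are bipartite graphs with $N$ vertices per side whose edges split into $N^\beta$ induced matchings of size $\alpha N$. Assadi and Sundaresan (FOCS 2023) proved that a $(1-\varepsilon)$-approximation of maximum matching size in $o(\varepsilon^2n^{1+\beta/2})$ space then takes
$$\Omega\Big(\frac{\log(1/\varepsilon)}{\log(1/\alpha\beta)}\Big)$$
passes over the stream. We give a short, self-contained proof of this theorem with the same parameters.

The proof iterates one operation, which replaces a matching by some random edges and **a single larger matching**. Each application costs the algorithm a pass. The analysis uses Pinsker's inequality, the rectangle property of protocols, and the fact that an even cycle has a proper 2-edge-coloring. It needs no representation theory, no sorting networks, and no hybrid argument over recursive gadgets.

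## 1 Introduction

A semi-streaming algorithm [FKMSZ05] reads the edges of an $n$-vertex graph in adversarial order, possibly several times, and keeps $n\cdot\mathrm{polylog}(n)$ bits of memory. For bipartite graphs, $O(1/\varepsilon^2)$ passes suffice to find a $(1-\varepsilon)$-approximate maximum matching [ALT21]. Lower bounds have been studied for two versions of this problem:

- **Finding the edges of a large matching.** Bounds are known for one pass [GKK12, AJX26], two passes [KN24], and any constant number of passes [LNNS26].
- **Estimating the size of a maximum matching.** Bounds that depend on the density of Ruzsa–Szemerédi (RS) graphs [RS78] are known for one pass [AKL17], two passes [A22], and many passes [AS23].

This paper concerns **multi-pass lower bounds for size estimation**. The central result here is the theorem of Assadi and Sundaresan [AS23]. Its proof combines Fourier analysis on the symmetric group, a strengthened Pinsker inequality, sorting networks with large comparators, and several layers of graph gadgets.

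### 1.1 Our Contribution

We give an elementary proof of that theorem.

> **Result 1** (due to [AS23]; formalized in Theorem 1). Suppose that for infinitely many $N$ there is a bipartite RS graph with $N$ vertices per side and $N^\beta$ induced matchings of size $\alpha N$. Let $\varepsilon<\varepsilon_0(\alpha,\beta)$. Distinguishing $n$-vertex bipartite graphs with a perfect matching from those with no matching larger than $(1-\varepsilon)n/2$, in $o(\varepsilon^2n^{1+\beta/2})$ space, takes $\Omega\big(\log(1/\varepsilon)/\log(1/\alpha\beta)\big)$ passes.

**Strength of the statement.** As in [AS23], the algorithm may be randomized, $\alpha$ and $\beta$ may depend on $N$, and $\varepsilon$ may shrink with $n$. Our formal statement is non-asymptotic, and each hard instance is built from copies of just one RS graph.

**Comparison with later work.** Liu, Naidu, Nguyen, and Sundaresan [LNNS26] recently gave simpler arguments for an unconditional $\Omega(\log(1/\varepsilon))$-pass bound for constant $\varepsilon$. As they note, their result concerns algorithms that output the edges of a matching. It does not imply Result 1, which concerns a yes/no question and, for constant $\beta$, polynomially more space. To our knowledge, [AS23] contains the only earlier proof of Result 1.

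### 1.2 Our Techniques

We keep the overall strategy of earlier work. RS graphs entered streaming lower bounds in [GKK12]. Hiding a permutation in the reachability relation of a graph, by recursion on the number of passes, is due to Chen, Kol, Paramonov, Saxena, Song, and Yu [CKPSSY21]. From [AS23] we take three ideas: storing small permutations on the edges of an RS graph, masking a permutation by a product of permutations held by different players, and using a shallow network with wide gates.

The simplification comes from three changes.

1. **One recursive call.** The construction of [AS23] chains many independently hidden permutations into a layered graph. We give up layering and treat all the wiring of one level as a single matching, which is hidden once. This removes the intermediate gadgets and the hybrid arguments over them. The induction starts at zero passes, where there is nothing to prove.

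2. **Amplification in $\ell_1$.** Multiplying independent group elements at worst multiplies their $\ell_1$-distances from uniform. This one-line fact is well known; see [MPR07] for a general form. It replaces both the representation theory and the strengthened Pinsker inequality. We also replace random hypermatchings by intervals at random offsets, a device from bounded-storage cryptography [Mau92, DM04]. One use of the chain rule per player then controls all coordinates.

3. **Routing instead of sorting.** The permutation to be routed is known when the instance is built, so no comparisons are needed. The classical network of Beneš [Ben64] suffices, and we include its proof.

## 2 Main Result

A bipartite graph is an **$(r,t)$-RS graph** if its edge set is a disjoint union of $t$ induced matchings of size $r$. A matching is *induced* if no other edge joins two of its vertices. All logarithms are in base 2.

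**Theorem 1.** *Let $N$ exceed a sufficiently large absolute constant. Suppose there is an $(r,t)$-RS graph $H$ with $N$ vertices per side, where $r=\alpha N$, $t=N^\beta$, and $\alpha,\beta\in(0,1)$. Put $K:=10^5/(\alpha\beta^2)$. Let $0<\varepsilon\le K^{-4}$, and let $n$ be an even integer with*
$$4N^{1+\beta/6}\le\varepsilon n\le 8N^{1+\beta/6}.\tag{1}$$
*Consider a streaming algorithm with at most $\varepsilon^2n^{1+\beta/2}$ bits of memory. Suppose it decides, with probability at least $\frac12+\frac1N$, whether an $n$-vertex bipartite graph has a perfect matching or has no matching larger than $(1-\varepsilon)n/2$. Then it makes more than*
$$\frac{\log(1/\varepsilon)}{2\log K}$$
*passes.*

This gives Result 1, which is Theorem 1 of [AS23], with $\varepsilon_0=K^{-4}$. Two points need checking.

First, $\log K=O(\log(1/\alpha\beta))$ because $\alpha\le2/3$. To see this, note that $t\ge2$. Every edge of the first induced matching has an endpoint missed by the second, so $r\le2(N-r)$.

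Second, each $N$ supplies an even $n$ satisfying (1), so infinitely many $N$ give infinitely many hard input sizes. If $\varepsilon$ is a non-increasing function of $n$, take the least even $n$ satisfying the left inequality of (1). It exists unless $\varepsilon n$ is bounded, in which case the space bound tends to zero.

For $\varepsilon\ge n^{-\beta/6}$ the space bound is at least $n^{1+\beta/6}$. This exceeds semi-streaming space already for the known RS graphs with $\alpha=\Omega(1)$ and $\beta=\Omega(1/\log\log N)$ [FLNRRS02, GKK12].

The proof of Theorem 1 has two ingredients.

### 2.1 Ingredient I: Products of Random Windows

Call a function $\Pi(X^1,\dots,X^k)$ a **$c$-bit summary** if it takes at most $2^c$ values and the preimage of each value is a product set $A_1\times\dots\times A_k$. The transcript of a deterministic $c$-bit protocol among $k$ players is an example.

**Theorem 2.** *Let $\Gamma$ be a finite group, let $X^1,\dots,X^k$ be independent and uniform in $\Gamma^\ell$, and let $\Pi$ be a $c$-bit summary of them. Independently, draw $J=(J_1,\dots,J_k)$ uniformly from $\mathcal J^k$, where $\emptyset\ne\mathcal J\subseteq\{0,\dots,\ell-q\}$. Define $Z\in\Gamma^q$ by*
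$$Z_g:=X^k_{J_k+g}\cdots X^2_{J_2+g}\,X^1_{J_1+g}\qquad(g\in[q]).\tag{2}$$
*If $U$ is uniform in $\Gamma^q$ and independent of everything else, then*
$$\|(\Pi,J,Z)-(\Pi,J,U)\|_{\rm tvd}\le 2^{-c}+\frac q2\Big(\frac{3c}{|\mathcal J|}\Big)^{k/2}.$$

This takes the place of the hidden permutation hypermatching bound of [AS23], which in turn generalizes [GKKRW07, VY11].

### 2.2 Ingredient II: Matching Hiding Graphs

Let $S$ and $T$ be disjoint sets of equal size. A *matching from $S$ to $T$* is a set of vertex-disjoint edges directed from $S$ to $T$. It need not be perfect.

**Definition 2.1.** A directed graph **realizes** a matching $M$ from $S$ to $T$ if:

- no edge enters $S$ or leaves $T$; and
- a vertex $u\in S$ can reach a vertex $v\in T$ exactly when $(u,v)\in M$.

From now on, fix $H$ and $K$ as in Theorem 1, and set
$$b:=\text{the power of two in }(t^{1/6},\,2t^{1/6}],\qquad k:=\lceil100/\beta\rceil,\qquad c:=Nt^{3/4}/2.$$

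In a **$(p,s)$-protocol**, each player holds a set of edges. In each of $p$ rounds, the players take turns in a fixed order, each writing $s$ bits on a shared board. A message is a deterministic function of the player's edges and the board. The *transcript* is the sequence of all messages.

**Theorem 3.** *Let $p\ge0$, $s\ge1$, and $m=|S|=|T|$ be integers with*
$$pks\le c,\qquad m\ge bN,\qquad K^pm\le N^5.$$
*There is a vertex set $V\supseteq S\cup T$ of size at most $2K^pm$ with the following property. For each matching $M$ from $S$ to $T$ there is a distribution $\mathcal G_p(M)$ of directed graphs on $V$, with edges divided among $pk+1$ ordered players, such that:*

1. *Every graph in the support of $\mathcal G_p(M)$ realizes $M$.*
2. *For every $(p,s)$-protocol and all $M_1,M_2$, the transcripts on $\mathcal G_p(M_1)$ and $\mathcal G_p(M_2)$ are within total variation distance $(2^p-1)N^{-6}$.*

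## 3 Proof Outline

Any matching $M$ can be routed through a fixed network of depth $O(1/\beta)$ whose switches each permute $b$ wires. It is therefore enough to hide the settings of these switches.

We give each of $k$ players an RS graph with a random permutation of $[b]$ on every edge, and call these inputs $X$. For each player we select a random window of edges inside one induced matching. A switch is implemented by passing through one selected edge of each player and then applying a correcting permutation. Unselected edges create no new paths, because the windows are induced. By Theorem 2, the corrections look uniform even given the players' messages.

All connections outside the RS graphs together form one matching $M'$, on at most $K$ times as many vertices as $M$. So we can apply the same operation to $M'$, and continue for $p$ steps.

An algorithm can undo these steps one pass at a time: once it knows $M'$, another look at $X$ reveals $M$. Theorem 3 says that it can do no better. Taking $M$ to be either perfect or empty then gives a gap in matching size.

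## 4 Preliminaries

### 4.1 Notation and Standard Facts

We write $\mathrm{Sym}(b)$ for the group of permutations of $[b]$, and $X_{<j}$ for $(X_1,\dots,X_{j-1})$. Inside a norm, a random variable stands for its distribution. Total variation distance is $\|\cdot\|_{\rm tvd}=\frac12\|\cdot\|_1$. It is convex, and it does not increase when the same randomized map is applied to both arguments.

Let $\mathbf u$ be the uniform distribution on $\Gamma$, and let $\mathbb H$ denote Shannon entropy. We use the chain rule for entropy and Pinsker's inequality [CT06], in the form
$$\|\mu-\mathbf u\|_1^2\le 2\ln2\cdot\big(\log|\Gamma|-\mathbb H(\mu)\big).\tag{3}$$
For a random $Z\in\Gamma^q$ and a uniform $U\in\Gamma^q$, replacing coordinates by uniform ones from last to first gives
$$\|Z-U\|_1\le\sum_{g=1}^q\mathbb E\,\|(Z_g\mid Z_{<g})-\mathbf u\|_1.\tag{4}$$

We also use the *rectangle property*: the inputs on which a deterministic protocol produces a given transcript prefix form a product set, with one factor per player.

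As in [AS23], a streaming algorithm has unlimited computation and free access to a random tape. Only the state kept between edges counts as memory. The output depends on the final state and the tape.

### 4.2 Beneš Networks with Large Switches

A **network** on $(S,T)$ with $q$ switches has additional vertices $\mathrm{in}(g,z)$ and $\mathrm{out}(g,z)$, for $g\in[q]$ and $z\in[b]$. Its *wires* form a matching $W$ from $S$ and the out-vertices to $T$ and the in-vertices. For a *setting* $\sigma\in\mathrm{Sym}(b)^q$, the graph $W(\sigma)$ consists of $W$ and all edges $\mathrm{in}(g,z)\to\mathrm{out}(g,\sigma_g(z))$.

**Proposition 4.1** (cf. [Ben64]). *Let $|S|=|T|=m$, $b=2^a$, $2^D\ge2m$, and $1\le a\le D$. There is a network with $q=(2^D/b)\lceil(2D-1)/a\rceil$ switches in which every matching from $S$ to $T$ is realized by some $W(\sigma)$.*

*Proof.* We first show that every permutation $f$ of $\{0,1\}^D$ is a composition of $2D-1$ permutations that each alter only one coordinate, in the order $1,2,\dots,D,\dots,2,1$. This is trivial for $D=1$.

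For $D>1$, take two copies of $\{0,1\}^{D-1}$. For each point $x=(z,u)$ with $f(x)=(z',u')$, where $z,z'$ are the first coordinates, join $u$ in the first copy to $u'$ in the second. This bipartite multigraph is 2-regular, so it has a proper edge coloring $\chi$ with colors $0,1$. Since $\chi$ is proper, each of the three steps
$$x=(z,u)\ \mapsto\ (\chi(x),u)\ \mapsto\ (\chi(x),u')\ \mapsto\ (z',u')$$
is a permutation. The outer steps alter only coordinate 1. The middle step preserves that coordinate, so induction applies to both halves of the cube at once.

Now cut the sequence $1,\dots,D,\dots,1$ into $\lceil(2D-1)/a\rceil$ runs of length at most $a$. For each run, fix a set of exactly $a$ coordinates containing those in the run. The composition along that run permutes each of the $2^D/b$ subcubes in these directions. It is thus a setting of one layer of $2^D/b$ switches. Wiring consecutive layers point by point gives a network that can route every $f$.

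Finally, wire $S$ to $m$ inputs of the first layer, and wire $m$ outputs of the last layer to $T$. Given $M$, choose $f$ to agree with $M$ and to send the unmatched vertices of $S$ to outputs not wired to $T$. There are at least $m$ such outputs. ∎

## 5 Products of Random Windows

*Proof of Theorem 2.* The values of $\Pi$ with probability below $4^{-c}$ have total probability at most $2^{-c}$. Fix any other value and condition on it for the rest of the proof. It suffices to show
$$\mathbb E_J\|(Z\mid J)-U\|_1\le q\,(3c/|\mathcal J|)^{k/2}.\tag{5}$$
Since $\Pi$ is a summary, $X^1,\dots,X^k,J_1,\dots,J_k$ are still independent. Each $X^i$ is now uniform on a subset of $\Gamma^\ell$ of density at least $4^{-c}$.

**Step I: A random entry is nearly uniform.** Let
$$d_i(j):=\mathbb E\,\|(X^i_j\mid X^i_{<j})-\mathbf u\|_1 .$$
By Jensen's inequality, (3), and the chain rule,
$$\sum_{j=1}^{\ell}d_i(j)^2\le2\ln2\cdot\big(\ell\log|\Gamma|-\mathbb H(X^i)\big)\le4c\ln2\le3c .$$
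Cauchy–Schwarz then gives, for all $i\in[k]$ and $g\in[q]$,
$$\mathbb E_{J_i}\,d_i(J_i+g)\le\sqrt{3c/|\mathcal J|}.\tag{6}$$

**Step II: Distances multiply.** Let $*$ denote convolution on $\Gamma$. Every distribution $\mu$ satisfies $\mu*\mathbf u=\mathbf u*\mu=\mathbf u$. Hence $\mu*\nu-\mathbf u=(\mu-\mathbf u)*(\nu-\mathbf u)$ for any two distributions. The $\ell_1$-norm is submultiplicative under convolution, by the triangle inequality. So
$$\|\mu_k*\dots*\mu_1-\mathbf u\|_1\le\prod_{i=1}^k\|\mu_i-\mathbf u\|_1.\tag{7}$$

Fix $J$ and $g$, and reveal the $k$ prefixes $X^i_{<J_i+g}$. The factors of $Z_g$ remain independent, so (7) applies to their conditional distributions. The prefixes are independent too, so the expectation of the right side of (7) is $\prod_i d_i(J_i+g)$. Since the prefixes determine $Z_{<g}$, convexity gives
$$\mathbb E\,\|(Z_g\mid Z_{<g})-\mathbf u\|_1\le\prod_{i=1}^k d_i(J_i+g).$$
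Sum over $g$ using (4), and average over the independent $J_i$ using (6). This proves (5). ∎

**Remark.** Section 3.1 of [AS23] observes that a product of uniformly random even permutations never approaches uniformity. This agrees with (7), since each factor there has $\ell_1$-distance exactly 1. In our application, (6) keeps the average distance below 1.

## 6 Hiding One Matching Behind Another

**Lemma 6.1.** *Let $m=|S|=|T|$ satisfy $bN\le m\le N^5$. There are disjoint sets $S'\supseteq S$ and $T'\supseteq T$ with $|S'|=|T'|\le Km$, and a randomized encoding $M\mapsto(X,M')$ of matchings from $S$ to $T$, such that:*

1. *$X=(X^1,\dots,X^k)$ consists of $k$ disjoint sets of edges from $T'\setminus T$ to $S'\setminus S$, and $M'$ is a matching from $S'$ to $T'$.*
2. *The graph $X\cup M'$ always realizes $M$.*
3. *For every $c$-bit summary $\Pi$, the distributions of $(\Pi(X),M')$ under any two choices of $M$ are within total variation distance $N^{-6}$.*

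*Proof.* **Setup.** Take the network $W$ of Proposition 4.1 with $2m\le2^D<4m$. Here $D\le6\log N$ and $a=\log b>(\beta/6)\log N$, so $\lceil(2D-1)/a\rceil\le73/\beta$. Also $1/\beta\le\log N$, because $t\ge2$. The number of switches therefore satisfies
$$2N\le q\le\frac{292\,m}{\beta b}\le N^6.\tag{8}$$

Let $H'$ be the disjoint union of $\lceil2q/r\rceil\le3q/r$ copies of $H$. Its sides $L$ and $R$ have equal size, at most $3q/\alpha$. Its edges split into $t$ induced matchings, each of size at least $2q$.

List the edges of $H'$, one matching after another, as $e_j=(u_j,v_j)\in L\times R$ for $j\in[\ell]$. Let $\mathcal J$ be the set of offsets $j$ for which the *window* $e_{j+1},\dots,e_{j+q}$ lies inside one of the $t$ matchings. Then $|\mathcal J|\ge tq$.

Define
$$T':=T\cup([k]\times L\times[b]),\qquad S':=S\cup([k]\times R\times[b]).$$
By (8) and $k\le101/\beta$, both sets have size at most $m+3kbq/\alpha\le Km$.

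> **The encoding of $M$.** Fix a setting $\sigma$ such that $W(\sigma)$ realizes $M$.
>
> 1. Draw $X^1,\dots,X^k$ independently and uniformly from $\mathrm{Sym}(b)^\ell$. Identify $X^i$ with the set of edges
> $$(i,u_j,z)\to(i,v_j,X^i_j(z))\qquad(j\in[\ell],\ z\in[b]).$$
> 2. Independently draw $J$ uniformly from $\mathcal J^k$. Define $Z$ by (2), and put $\rho_g:=\sigma_g\circ Z_g^{-1}$ for $g\in[q]$.
> 3. Put in $M'$ the edges
> $$(i,v_{J_i+g},z)\to(i+1,u_{J_{i+1}+g},z)\qquad(i<k,\ g\in[q],\ z\in[b]).$$
> 4. Add to $M'$ the wires of $W$, after renaming
> $$\mathrm{in}(g,z)\ \text{ as }\ (1,u_{J_1+g},z),\qquad \mathrm{out}(g,\rho_g(z))\ \text{ as }\ (k,v_{J_k+g},z).$$

**Property 1.** The edges of a window are vertex-disjoint, and $W$ is a matching. So $M'$ is a matching from $S'$ to $T'$. The statement about $X$ holds by definition.

**Property 2.** Call $(i,v,z)$ *active* if $v$ is an endpoint of an edge in the window at offset $J_i$. The matching $M'$ touches no inactive vertex. An inactive vertex therefore has no incoming edge if $v\in L$, and no outgoing edge if $v\in R$. Deleting the inactive vertices does not affect paths from $S$ to $T$.

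Each window is an induced matching of $H'$. So the only edges of $X$ that survive the deletion are those lying over window edges. Together with the edges of step 3, they form vertex-disjoint paths. The path starting at $\mathrm{in}(g,z)$ ends at
$$(k,v_{J_k+g},Z_g(z))=\mathrm{out}\big(g,\rho_g(Z_g(z))\big)=\mathrm{out}(g,\sigma_g(z)).$$
What remains is thus $W(\sigma)$ with its switch edges subdivided, and this graph realizes $M$.

**Property 3.** By (8), $3c/|\mathcal J|\le3c/(2tN)\le t^{-1/4}$. Also $t^{-k/8}\le N^{-12.5}$. For fixed $\sigma$, the map $Z\mapsto\rho$ is a bijection of $\mathrm{Sym}(b)^q$. Theorem 2 therefore gives
$$\|(\Pi,J,\rho)-(\Pi,J,U)\|_{\rm tvd}\le2^{-c}+\tfrac12N^{6}\cdot N^{-12.5}\le\tfrac12N^{-6}.$$
The distribution of $(\Pi,J,U)$ does not depend on $M$. Moreover, $M'$ is the same function of $(J,\rho)$ for every $M$. The triangle inequality finishes the proof. ∎

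## 7 Multi-Pass Matching Hiding

*Proof of Theorem 3.* We use induction on $p$. For $p=0$, let $\mathcal G_0(M)$ be $M$ itself, held by one player. The transcript is empty, so both properties hold.

> **The distribution $\mathcal G_p(M)$ for $p\ge1$.** Encode $M$ as $(X,M')$ using Lemma 6.1. With fresh randomness, draw $Y\sim\mathcal G_{p-1}(M')$. Output $X\cup Y$. The first $k$ players hold $X^1,\dots,X^k$, and the players of $Y$ come after them.

Since $m\le|S'|\le Km$, the induction hypothesis applies to $(S',T')$, and it gives the bound on $|V|$.

**Property 1.** No edge of $X$ or $Y$ enters $S$ or leaves $T$. Take a path from $S$ to $T$ in $X\cup Y$ and remove its $X$-edges. The pieces are paths in $Y$ from $S'$ to $T'$, so each can be replaced by an edge of $M'$. Conversely, each edge of $M'$ can be replaced by a path in $Y$. Thus $X\cup Y$ and $X\cup M'$ connect the same pairs in $S\times T$, and $X\cup Y$ realizes $M$.

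**Property 2.** Write $\delta_p:=(2^p-1)N^{-6}$, and fix a $(p,s)$-protocol. Let $\Pi=\Pi(X,Y)$ be the transcript prefix consisting of the first $p-1$ rounds and the first $k$ messages of round $p$.

*Step I: The pair $(\Pi,M')$ suffices to simulate the transcript.* Fix a possible value $(\pi,F)$ of this pair. By the rectangle property, the event $\Pi=\pi$ has the form $\{X\in A_\pi\}\cap\{Y\in B_\pi\}$. Given $M'=F$, the graph $Y$ has distribution $\mathcal G_{p-1}(F)$ and is independent of $X$. Given also $\Pi=\pi$, it therefore has distribution $\mathcal G_{p-1}(F)$ conditioned on $B_\pi$. This distribution does not depend on $M$.

The remaining messages are determined by $\Pi$ and $Y$. So the full transcript arises from $(\Pi,M')$ by one randomized map, the same for all $M$. It is enough to show that the distributions of $(\Pi,M')$ under $M_1$ and $M_2$ are within $\delta_p$.

*Step II: Replacing $Y$ by an independent graph.* Draw $Y^*\sim\mathcal G_{p-1}(\emptyset)$ independently of $(X,M')$, where $\emptyset$ is the empty matching from $S'$ to $T'$. Put $\Pi^*:=\Pi(X,Y^*)$.

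Fix a value $(x,F)$ of $(X,M')$. With $x$ hard-wired, the players of $Y$ can compute the messages of the first $k$ players from the board. So $\Pi(x,\cdot)$ is a function of the transcript of a $(p-1,s)$-protocol among the players of $Y$. Apply the induction hypothesis to $F$ and $\emptyset$, and average over $(x,F)$. For every $M$, this gives
$$\|(\Pi,M')-(\Pi^*,M')\|_{\rm tvd}\le\delta_{p-1}.$$

*Step III: Applying Lemma 6.1.* Fix a value $y$ of $Y^*$. Then $\Pi(\cdot,y)$ is determined by the $pks\le c$ bits written by the first $k$ players. By the rectangle property, it is a $c$-bit summary of $X$. Apply Lemma 6.1 and average over $y$, whose distribution does not depend on $M$. The distributions of $(\Pi^*,M')$ under $M_1$ and $M_2$ are thus within $N^{-6}$.

Using Step II twice and Step III once bounds the required distance by $2\delta_{p-1}+N^{-6}=\delta_p$. ∎

## 8 The Streaming Lower Bound for Matchings

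We finish with the standard reduction from disjoint paths to matchings, also used in [AR20, CKPSSY21, AS23].

### The bipartite graph

Let $G$ be a directed graph on $V$ that realizes a matching $M$ from $S$ to $T$, where $|S|=|T|=m$. Define a bipartite graph $B(G)$ as follows.

- The left vertices are $v^+$ for $v\in V\setminus T$. The right vertices are $v^-$ for $v\in V\setminus S$.
- There is an edge $u^+v^-$ for each edge $u\to v$ of $G$, and an edge $v^+v^-$ for each $v\notin S\cup T$.

**Lemma 8.1.** *If $M$ is perfect, then $B(G)$ has a perfect matching. If $M$ is empty, then every matching of $B(G)$ misses at least $m$ left vertices.*

*Proof.* Suppose $M$ is perfect, and choose a simple path in $G$ for each edge of $M$. These paths are vertex-disjoint, since otherwise some vertex of $S$ would reach two vertices of $T$. Take $u^+v^-$ for each path edge $u\to v$, and $v^+v^-$ for each vertex $v$ on no path. This is a perfect matching.

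Suppose $M$ is empty, and let $Q\supseteq S$ be the set of vertices reachable from $S$. Then $Q\cap T=\emptyset$. All neighbors of the $|Q|$ vertices $\{v^+:v\in Q\}$ lie among the $|Q|-m$ vertices $\{v^-:v\in Q\setminus S\}$. ∎

### Proof of Theorem 1

Set
$$m:=\lceil\varepsilon n/2\rceil,\qquad p:=\Big\lfloor\frac{\log(1/\varepsilon)}{2\log K}\Big\rfloor,\qquad s:=\lfloor\varepsilon^2n^{1+\beta/2}\rfloor .$$
We may assume $s\ge1$, since otherwise the output is independent of the input.

**Checking the parameters.** By (1) and $\beta<1$,
$$1\le s\le\varepsilon^{1-\beta/2}\big(8Nt^{1/6}\big)^{1+\beta/2}\le23\sqrt\varepsilon\,Nt^{3/4}.\tag{9}$$
Hence $1/\varepsilon\le529N^{7/2}$, and so $n\le8N^{7/6}/\varepsilon\le N^5$. The hypotheses of Theorem 3 now follow:

- By (1), $m\ge2Nt^{1/6}\ge bN$.
- Since $K^p\le\varepsilon^{-1/2}$ and $m\le\varepsilon n$, we have $K^pm\le\sqrt\varepsilon\,n\le n/4\le N^5$.
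- We have $p\le\log(1/\varepsilon)\le3\varepsilon^{-1/4}$ and $\varepsilon^{1/4}\le1/K\le\beta/10^5$. So (9) gives
$$pks\le\frac{3\cdot101\cdot23\cdot\varepsilon^{1/4}}{\beta}\,Nt^{3/4}\le c .$$

**The hard instances.** Draw $G\sim\mathcal G_p(M)$, where $M$ is either a fixed perfect matching or empty. Each side of $B(G)$ has $|V|-m\le n/2$ vertices. Add isolated edges on new vertices until each side has exactly $n/2$. By Lemma 8.1, the resulting graph has a perfect matching in the first case. In the second case its matchings have size at most $n/2-m\le(1-\varepsilon)n/2$.

**The simulation.** Take an algorithm with $s$ bits of memory and at most $p$ passes, and fix its random tape. Each player in turn resumes the algorithm from the last state on the board, feeds it the edges of $B(G)$ arising from that player's edges, and writes down the new state. The last player also feeds it the edges that do not depend on $G$. This is a $(p,s)$-protocol whose transcript determines the output.

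By Theorem 3, the acceptance probabilities in the two cases differ by at most $2^pN^{-6}\le1/N$, where we used $2^p\le K^p\le N^5$. The same bound holds after averaging over the random tape. So in one of the two cases the algorithm is correct with probability at most $\frac12+\frac1{2N}$.

An algorithm as in the theorem must therefore make at least $p+1>\log(1/\varepsilon)/(2\log K)$ passes. ∎

## References

- **[A22]** S. Assadi. A two-pass (conditional) lower bound for semi-streaming maximum matching. SODA 2022.
- **[AJX26]** S. Assadi, M. Jiang, M. Xiang. Semi-streaming matching in a single pass II: Greedy is optimal. arXiv:2607.14656, 2026.
- **[AKL17]** S. Assadi, S. Khanna, Y. Li. On estimating maximum matching size in graph streams. SODA 2017.
- **[ALT21]** S. Assadi, S. C. Liu, R. E. Tarjan. An auction algorithm for bipartite matching in streaming and massively parallel computation models. SOSA 2021.
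- **[AR20]** S. Assadi, R. Raz. Near-quadratic lower bounds for two-pass graph streaming algorithms. FOCS 2020.
- **[AS23]** S. Assadi, J. Sundaresan. Hidden permutations to the rescue: Multi-pass semi-streaming lower bounds for approximate matchings. FOCS 2023; arXiv:2310.05728.
- **[Ben64]** V. E. Beneš. Optimal rearrangeable multistage connecting networks. *Bell System Technical Journal* 43, 1964.
- **[CKPSSY21]** L. Chen, G. Kol, D. Paramonov, R. R. Saxena, Z. Song, H. Yu. Almost optimal super-constant-pass streaming lower bounds for reachability. STOC 2021.
- **[CT06]** T. M. Cover, J. A. Thomas. *Elements of Information Theory*, 2nd edition. Wiley, 2006.
- **[DM04]** S. Dziembowski, U. Maurer. Optimal randomizer efficiency in the bounded-storage model. *Journal of Cryptology* 17(1), 2004.
- **[FKMSZ05]** J. Feigenbaum, S. Kannan, A. McGregor, S. Suri, J. Zhang. On graph problems in a semi-streaming model. *Theoretical Computer Science* 348, 2005.
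- **[FLNRRS02]** E. Fischer, E. Lehman, I. Newman, S. Raskhodnikova, R. Rubinfeld, A. Samorodnitsky. Monotonicity testing over general poset domains. STOC 2002.
- **[GKK12]** A. Goel, M. Kapralov, S. Khanna. On the communication and streaming complexity of maximum bipartite matching. SODA 2012.
- **[GKKRW07]** D. Gavinsky, J. Kempe, I. Kerenidis, R. Raz, R. de Wolf. Exponential separations for one-way quantum communication complexity, with applications to cryptography. STOC 2007.
- **[KN24]** C. Konrad, K. K. Naidu. An unconditional lower bound for two-pass streaming algorithms for maximum matching approximation. SODA 2024.
- **[LNNS26]** Y. P. Liu, K. Naidu, H.-A. Nguyen, J. Sundaresan. An unconditional space-approximation lower bound for semi-streaming matching. arXiv:2610.36577, 2026.
- **[Mau92]** U. Maurer. Conditionally-perfect secrecy and a provably-secure randomized cipher. *Journal of Cryptology* 5(1), 1992.
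- **[MPR07]** U. Maurer, K. Pietrzak, R. Renner. Indistinguishability amplification. CRYPTO 2007.
- **[RS78]** I. Z. Ruzsa, E. Szemerédi. Triple systems with no six points carrying three triangles. *Colloq. Math. Soc. János Bolyai* 18, 1978.
- **[VY11]** E. Verbin, W. Yu. The streaming complexity of cycle counting, sorting by reversals, and other problems. SODA 2011.
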